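# Least energy solutions to critical Schrödinger systems with mixed competition and cooperation terms: the optimal threshold and arbitrary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical system
$$-\Delta u_i+\lambda_iu_i=u_i\sum_{j=1}^d\beta_{ij}u_j^2,\qquad u_i\in H^1_0(\Omega),\qquad i=1,\dots,d,$$
on a smooth bounded domain $\Omega\subset\mathbb R^4$, with $-\lambda_1(\Omega)<\lambda_i<0$ and with the components divided into $m$ groups. Tavares and You proved that the associated Nehari level is attained if the groups are cooperative and the couplings between groups lie below a small constant. We remove all conditions on the couplings inside the groups. We also replace the small constant by a threshold given by an optimal partition problem, and we show that it cannot be increased in general, for any domain and any $m\ge2$. This follows from a result valid for every symmetric coupling matrix with positive diagonal: minimizing sequences are compact in the Nehari set if and only if the Nehari level is below the level of the boundary of that set. As applications we obtain least energy positive solutions for large couplings of indefinite signature, and the exact weak cooperation threshold for two equations in a ball.

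## 1. Introduction

This paper concerns the system of $d\ge2$ equations
$$-\Delta u_i+\lambda_iu_i=u_i\sum_{j=1}^d\beta_{ij}u_j^2\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega,\qquad i=1,\dots,d. \tag{1.1}$$
It describes standing waves in nonlinear optics and in mixtures of Bose–Einstein condensates. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. For symmetric couplings, the solutions are the critical points on $\mathbb H:=H^1_0(\Omega;\mathbb R^d)$ of
$$J(\mathbf u)=\frac12\sum_i\|u_i\|_i^2-\frac14\int_\Omega F(\mathbf u),\qquad \|u\|_i^2:=\int_\Omega|\nabla u|^2+\lambda_iu^2,\qquad F(X):=\sum_{i,j}\beta_{ij}X_i^2X_j^2 .$$
A *least energy positive solution* minimizes $J$ among the solutions whose components are all positive.

In the subcritical dimensions $N\le3$, the study of such solutions goes back to Lin and Wei [10] and Sirakov [12]. Chen and Zou [5] found an optimal constant for two equations in $\mathbb R^N$. Soave [13] and Soave and Tavares [14] treated mixed couplings by dividing the components into groups; see also [6, 19].

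In the critical dimension $N=4$, a single equation is the Brezis–Nirenberg problem [3]. Two equations were studied by Chen and Zou [4], cooperative systems with equal $\lambda_i$ by Guo, Luo and Zou [9], and competitive systems by Clapp and Szulkin [7]. The work closest to ours is that of Tavares and You [17], who allow cooperation inside the groups and competition or sufficiently weak cooperation between them. Tavares, You and Zou [18] later treated $N\ge5$. They also observed that in [17] it is enough for the quartic form of each group to be positive away from the origin. The critical exponent for $N=3$ is considered in [11], and critical $K$-wise interactions in [8]. As far as we know, the smallness condition of [17] has not been improved for general mixed systems.

We assume throughout that
$$\Omega\subset\mathbb R^4\text{ is a smooth bounded domain},\qquad-\lambda_1(\Omega)<\lambda_i<0,\qquad\beta_{ii}>0,\qquad\beta_{ij}=\beta_{ji}, \tag{1.2}$$
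where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue. As in [13, 14, 17], we use the following notation.

- $B=(\beta_{ij})$ is the coupling matrix.
- $I_1,\dots,I_m$ is a fixed partition of $\{1,\dots,d\}$ into nonempty groups, and $\mathbf u_h:=(u_i)_{i\in I_h}$.
- $\mathcal K_1$ is the set of pairs $(i,j)$, $i\ne j$, in the same group, and $\mathcal K_2$ is the set of pairs in different groups.

### 1.1 Main results: the optimal threshold

The Nehari set and its level are
$$\mathcal N:=\Big\{\mathbf u\in\mathbb H:\ \mathbf u_h\ne0\text{ and }\sum_{i\in I_h}\partial_iJ(\mathbf u)u_i=0\text{ for all }h\Big\},\qquad c:=\inf_{\mathcal N}J.$$
We also use the segregated level, which appears in the study of phase separation [13, 18]:
$$c_\infty:=\inf\{J(\mathbf u):\ \mathbf u\in\mathcal N,\ u_iu_j\equiv0\text{ for all }(i,j)\in\mathcal K_2\}.$$
It does not depend on the couplings in $\mathcal K_2$. Set
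$$S_i:=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{\|u\|_i^2}{|u|_4^2},\qquad S:=\min_iS_i,\qquad\Lambda:=\frac{S^2}{4c_\infty},\qquad\mu_h:=\max_{|X|=1}\sum_{i,j\in I_h}\beta_{ij}X_i^2X_j^2 .$$

**Theorem 1.1.** *Let the couplings $\beta_{ij}$, $(i,j)\in\mathcal K_1$, be arbitrary real numbers. If*
$$\beta_{ij}\le\frac{S_iS_j}{4c_\infty}\qquad\text{for all }(i,j)\in\mathcal K_2, \tag{1.3}$$
*and in particular if $\beta_{ij}\le\Lambda$ on $\mathcal K_2$, then $c$ is attained by a nonnegative $\mathbf u\in\mathcal N$. Every minimizer solves (1.1), and every minimizing sequence has a subsequence converging in $\mathbb H$ to a minimizer.*

**Remark 1.2.** Let $\widetilde S$ be the Sobolev constant of $\mathbb R^4$. Lemma 3.1 gives
$$\Lambda\ \ge\ \frac{S^2}{\widetilde S^2}\Big(\sum_{h=1}^m\frac1{\mu_h}\Big)^{-1},\qquad\text{where }\mu_h\ge\max_{i\in I_h}\beta_{ii}.$$
Hence there is an admissible constant that does not depend on the couplings in $\mathcal K_1$, as in the subcritical case; compare [17, Remark 1.3].

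The constant of [17, Theorem 1.1] is at most $\Lambda/8$. It is also bounded by a multiple of the Brezis–Nirenberg energy gap, so it tends to $0$ when all $\lambda_i\to0^-$. In the same limit, the lower bound above tends to $(\sum_h\mu_h^{-1})^{-1}$.

If all $\lambda_i$ equal $\lambda$, we write $\|\cdot\|$ for the common norm and $R(w):=\|w\|^2/|w|_4^2$. Lemma 3.1 then gives
$$4c_\infty=\inf\Big\{\sum_{h=1}^m\frac{R(w_h)^2}{\mu_h}:\ w_h\in H^1_0(\Omega)\setminus\{0\},\ w_hw_k\equiv0\text{ for }h\ne k\Big\}. \tag{1.4}$$
Thus $\Lambda$ depends only on $\Omega,\lambda,\mu_1,\dots,\mu_m$, and $\Lambda<\min_h\mu_h$ if $m\ge2$. For every choice of these data, it is the largest possible constant.

**Theorem 1.3.** *Let $\Omega$, $\lambda\in(-\lambda_1(\Omega),0)$, $m\ge2$ and $\mu_1,\dots,\mu_m>0$ be given, and let $\Lambda<b\le\min_h\mu_h$. There is a system with these data and with*
$$d=2m,\qquad \lambda_i=\lambda,\qquad \beta_{ij}=0\text{ on }\mathcal K_1,\qquad \max_{\mathcal K_2}\beta_{ij}=b,$$
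*for which $c$ is not attained.*

The next result improves [17, Corollary 1.6 and Theorem 1.7].

**Corollary 1.4.** *Assume (1.3). Then (1.1) has a least energy positive solution if $m=d$. More generally, it has one if:*

1. *$\lambda_i$ is constant on each group;*
2. *$\beta_{ij}=\beta_h>\max_{l\in I_h}\beta_{ll}$ for all $i\neq j$ in $I_h$;*
3. *$\beta_{ij}$ is constant on each block $I_h\times I_k$ with $h\ne k$.*

### 1.2 Main results: arbitrary couplings

An individual system may have a minimizer although (1.3) fails, so we now drop all restrictions on the off-diagonal entries of $B$. Write
$$P_i(\mathbf u):=\sum_j\beta_{ij}u_j^2.$$
Let $\partial\mathcal N$ be the set of $\mathbf u\in\mathbb H$ with the following properties:

- $\sum_{i\in I_h}\partial_iJ(\mathbf u)u_i=0$ for every $h$, and $\mathbf u_h=0$ for at least one $h$;
- whenever $\mathbf u_h=0$, there are $i\in I_h$ and $\phi\in H^1_0(\Omega)\setminus\{0\}$ with $\|\phi\|_i^2\le\int_\Omega P_i(\mathbf u)\phi^2$.

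We shall see that $\partial\mathcal N=\overline{\mathcal N}\setminus\mathcal N$. Put $c_\partial:=\inf_{\partial\mathcal N}J$, with $\inf\emptyset=+\infty$.

**Theorem 1.5.** *Under (1.2) alone, $c\le c_\partial$, and the following are equivalent:*

*(a) $c<c_\partial$;*

*(b) every minimizing sequence for $c$ has a subsequence converging in $\mathbb H$ to an element of $\mathcal N$.*

*If they hold, $c$ is attained by a nonnegative function and every minimizer solves (1.1). Moreover, (a) is an open condition on $(\lambda_1,\dots,\lambda_d,B)$.*

Condition (a) involves no limit problem in $\mathbb R^4$. The critical exponent therefore creates no further obstruction, whatever the couplings are. If $B$ is positive definite, it suffices to check (a) on semi-trivial solutions.

**Theorem 1.6.** *Let $B$ be positive definite. Then $c<c_\partial$ if and only if $\partial\mathcal N$ contains no nonnegative solution of (1.1) with energy $c$.*

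If $\Omega$ is a ball, the Dirichlet problem for $-\Delta\omega+\lambda_i\omega=\beta_{ii}\omega^3$ has exactly one positive solution $\omega_i$, and it is the ground state [3, 16]. This yields a critical counterpart of the result in [5].

**Corollary 1.7.** *Let $\Omega$ be a ball, $d=m=2$ and $\beta_{12}<\sqrt{\beta_{11}\beta_{22}}$. Then $c$ is attained if and only if*
$$\beta_{12}<\beta^*:=\min_{i\ne j}\ \inf_{\phi\ne0}\frac{\|\phi\|_j^2}{\int_\Omega\omega_i^2\phi^2}.$$

Theorem 1.5 also applies to large couplings.

**Corollary 1.8.** *Let $\lambda\in(-\lambda_1(\Omega),0)$. Let $B_0$ be symmetric and invertible, with nonnegative entries and positive diagonal, and assume that $B_0^{-1}(1,\dots,1)$ has positive entries. Then (1.1) has a least energy positive solution for all $(\lambda_1,\dots,\lambda_d,B)$ in a neighborhood of $(\lambda,\dots,\lambda,B_0)$.*

At the point $(\lambda,\dots,\lambda,B_0)$ itself, this is [9, Theorem 1.1], and the solution has proportional components. The corollary allows distinct $\lambda_i$ and mixed signs. For example, take $d=5$, $\beta_{ii}=1$ and $\beta_{i,i+1}=\beta\ge1$ (indices modulo $5$), with the other couplings small and of either sign. Then $B$ has signature $(3,2)$, and the system cannot be split into weakly coupled groups.

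### 1.3 Structure of the paper

Section 2 collects what we need about the limit system. Section 3 contains the energy estimates and the compactness argument, and Section 4 proves the main results.

The proof in [17] uses induction on the groups, diagonal dominance of an interaction matrix, and an energy gap which must absorb the positive couplings. We use none of these. We show that (a) forces the interaction matrix to be invertible, although it may be indefinite. Projecting onto $\mathcal N$ then costs only the square of the error in the constraints. If a minimizing sequence produced a bubble, we could remove it and reinsert it at scale $\varepsilon$. This would gain a multiple of $\varepsilon^2|\log\varepsilon|$ at a cost $O(\varepsilon^2)$, which is impossible.

The logarithmic gain is that of Brezis and Nirenberg [3]. Placing the bubble where the other components are small is an idea from [4, 17]. Segregated test functions and Nehari sets defined by inequalities are used in [13, 14].

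### 1.4 Further notations

- $|\cdot|_p$ is the $L^p$ norm and $\mathbf 1=(1,\dots,1)$. We write $\mathcal D:=\mathcal D^{1,2}(\mathbb R^4)$ and extend functions on $\Omega$ by zero.
- $q_h(\mathbf u):=\sum_{i\in I_h}\|u_i\|_i^2$ and $q_h^0(\mathbf u):=\sum_{i\in I_h}|\nabla u_i|_2^2$. These form vectors $\mathbf q,\mathbf q^0\in\mathbb R^m$, and $\|\mathbf u\|^2:=\mathbf q(\mathbf u)\cdot\mathbf 1$.
- The interaction matrix and the constraint map are
$$M(\mathbf u)_{hk}:=\sum_{(i,j)\in I_h\times I_k}\int\beta_{ij}u_i^2u_j^2,\qquad\mathbf g(\mathbf u):=\mathbf q(\mathbf u)-M(\mathbf u)\mathbf 1 .$$
We have $|M_{hk}|\le Cq_hq_k$. On $\mathcal N\cup\partial\mathcal N$ we have $\mathbf g=0$ and $4J(\mathbf u)=\|\mathbf u\|^2=\int F(\mathbf u)$. In particular, $c>0$.
- For $\mathbf t\in[0,\infty)^m$ we put $\sqrt{\mathbf t}\,\mathbf u:=(\sqrt{t_1}\mathbf u_1,\dots,\sqrt{t_m}\mathbf u_m)$. Then
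$$J(\sqrt{\mathbf t}\,\mathbf u)=\tfrac12\mathbf q(\mathbf u)\cdot\mathbf t-\tfrac14M(\mathbf u)\mathbf t\cdot\mathbf t. \tag{1.5}$$

Finally, define
$$\rho_h(\mathbf u):=\frac{(M(\mathbf u)\mathbf 1)_h}{q_h(\mathbf u)}\ \text{ if }\mathbf u_h\ne0,\qquad\rho_h(\mathbf u):=\max_{i\in I_h}\sup_{\phi\ne0}\frac{\int P_i(\mathbf u)\phi^2}{\|\phi\|_i^2}\ \text{ if }\mathbf u_h=0 .$$
The supremum is attained when it is positive, because $\phi\mapsto\int P\phi^2$ is weakly sequentially continuous on $\mathcal D$ for $P\in L^2$. Hence $\mathbf u\in\mathcal N\cup\partial\mathcal N$ if and only if $\rho_h(\mathbf u)\ge1$ for all $h$, with equality when $\mathbf u_h\ne0$. If no group of $\mathbf u$ vanishes, then
$$\rho_h(\sqrt{\mathbf t}\,\mathbf u)\ge\frac{(M(\mathbf u)\mathbf t)_h}{q_h(\mathbf u)},\qquad\text{with equality if }t_h>0. \tag{1.6}$$
For $t_h=0$, this follows by testing with the components of $\mathbf u_h$.

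## 2. The limit system

The limit system and its energy are
$$-\Delta V_i=P_i(\mathbf V)V_i,\quad i=1,\dots,d,\qquad\qquad E(\mathbf V):=\frac12|\nabla\mathbf V|_2^2-\frac14\int F(\mathbf V). \tag{2.1}$$

We use the Brezis–Kato theorem [1]. In dimension four, an $H^1_{loc}$ solution of $-\Delta v=av$ with $a\in L^2_{loc}$ lies in $L^p_{loc}$ for all $p<\infty$. The same holds globally for $H^1_0$ solutions on bounded domains with $a\in L^2$. By elliptic regularity, weak solutions of (1.1) and (2.1) are therefore classical, up to the boundary in the case of a smooth bounded domain. By the strong maximum principle, each component of a nonnegative solution is either positive or identically zero.

**Lemma 2.1.** *Let $\Pi$ be $\mathbb R^4$ or an open half-space. Let $\mathbf V\in\mathcal D^d\setminus\{0\}$ be nonnegative, vanish outside $\Pi$, and solve (2.1) weakly in $\Pi$. Then $\Pi=\mathbb R^4$ and*
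$$C^{-1}(1+|x|)^{-2}\le|\mathbf V(x)|\le C(1+|x|)^{-2}.$$
*Moreover, if $\Phi\in\mathcal D$ solves $-\Delta\Phi=\theta P_i(\mathbf V)\Phi$ for some $\theta\in\mathbb R$, then $|\Phi|\le C|\mathbf V|$.*

*Proof.* The Kelvin transform $v^*(x)=|x|^{-2}v(x/|x|^2)$ is an isometry of $\mathcal D$ and preserves integrals of products of four functions. Hence it preserves the weak form of these equations.

Suppose that $\Pi$ is a half-space, and translate it so that $0\notin\overline\Pi$. Then $\mathbf V^*\in H^1_0(U;\mathbb R^d)$ solves (2.1) in a ball $U$. Since $F$ is homogeneous of degree four, the Pohozaev identity gives $\int_{\partial U}|\partial_\nu\mathbf V^*|^2=0$. This contradicts Hopf's lemma.

Thus $\Pi=\mathbb R^4$, and both $\mathbf V$ and $\mathbf V^*$ are critical points of $E$. So $|\mathbf V|$ and $|\mathbf V^*|$ are continuous and positive on the closed unit ball, which gives the two-sided bound. Likewise, $\Phi$ and $\Phi^*$ are bounded on that ball. ∎

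We need two facts about weak convergence. The first is a form of the Brezis–Lieb lemma [2]. If $v,w\in\mathcal D$ and $y_n,z_n\rightharpoonup0$ in $\mathcal D$, then
$$\int(v+y_n)^2(w+z_n)^2=\int v^2w^2+\int y_n^2z_n^2+o(1). \tag{2.2}$$
To see this, expand the product, approximate $v,w$ in $L^4$ by functions in $C_c(\mathbb R^4)$, and use that $y_n,z_n\to0$ in $L^3_{loc}$. The second fact is the following.

**Lemma 2.2** (Solimini [15]). *Let $(z_n)$ be bounded in $\mathcal D$, with $|z_n|_4\not\to0$. Then there are $x_n\in\mathbb R^4$ and $\sigma_n>0$ such that a subsequence of $\sigma_nz_n(x_n+\sigma_n\,\cdot)$ has a nonzero weak limit.*

## 3. Energy estimates and compactness of Palais–Smale sequences

### 3.1 A uniform estimate and preliminary results

**Lemma 3.1.** *We have $c\le c_\infty\le\frac14\widetilde S^2\sum_h\mu_h^{-1}$. If all $\lambda_i$ are equal, then (1.4) holds.*

*Proof.* Let $X_h$ be a unit vector attaining $\mu_h$, and take $w_h\ne0$ with $w_hw_k=0$ for $h\ne k$. Suitable multiples of the $X_hw_h$ form a segregated element of $\mathcal N$, with energy
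$$\frac14\sum_h\frac{q_h(X_hw_h)^2}{\mu_h|w_h|_4^4}.$$
This gives "$\le$" in (1.4). It also gives the upper bound for $c_\infty$, because $q_h(X_hw_h)\le|\nabla w_h|_2^2$ and every ball has Sobolev constant $\widetilde S$.

Conversely, let the $\lambda_i$ be equal and let $\mathbf u\in\mathcal N$ be segregated. The Euclidean norms $w_h:=|\mathbf u_h|$ satisfy $\|w_h\|^2\le q_h(\mathbf u)\le\mu_h|w_h|_4^4$. Hence $q_h(\mathbf u)\ge R(w_h)^2/\mu_h$. ∎

**Lemma 3.2.** *Let $\overline M$ be an invertible $m\times m$ matrix. There are $\delta,K>0$ such that*
$$c\le J(\mathbf w)+K|\mathbf g(\mathbf w)|^2\qquad\text{whenever }\mathbf w\in\mathbb H\text{ and }|M(\mathbf w)-\overline M|+|\mathbf g(\mathbf w)|<\delta .$$

*Proof.* Write $M=M(\mathbf w)$ and $\mathbf g=\mathbf g(\mathbf w)$. For small $\delta$, the matrix $M$ is invertible with uniformly bounded inverse. In particular, no group of $\mathbf w$ vanishes. The vector $\mathbf t:=\mathbf 1+M^{-1}\mathbf g$ has positive entries and solves $M\mathbf t=\mathbf q(\mathbf w)$. So $\sqrt{\mathbf t}\,\mathbf w\in\mathcal N$, and (1.5) gives $J(\sqrt{\mathbf t}\,\mathbf w)=J(\mathbf w)+\frac14M^{-1}\mathbf g\cdot\mathbf g$. ∎

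When nothing is known about $M$, we restore the constraints by adding oscillations instead of rescaling the groups.

**Lemma 3.3.** *(i) Suppose $\rho_h(\mathbf u)>1$ for all $h$. Then there are $\mathbf u^n\in\mathcal N\cup\partial\mathcal N$, with the same vanishing groups as $\mathbf u$, such that $\mathbf u^n\to\mathbf u$ in $L^4$.*

*(ii) Suppose $\rho_h(\mathbf u)\ge\theta>0$ for all $h$. Then $\frac1{4\theta^2}\int F(\mathbf u)$ is at least $c$ if no group of $\mathbf u$ vanishes, and at least $c_\partial$ otherwise.*

*Proof.* (i) Let $G=\{h:\mathbf u_h\ne0\}$, so that $g_h(\mathbf u)<0$ for $h\in G$. Choose indices $i_h\in I_h$ and a number $L>|\mathbf g(\mathbf u)|$. Take $\psi_n\in H^1_0(\Omega)$ with $|\nabla\psi_n|_2=1$ and $|\psi_n|_4\to0$, for example multiples of $\eta(x)\sin(nx_1)$ with $0\ne\eta\in C_c^\infty(\Omega)$. For $\mathbf s\in[0,L]^G$ put
$$\mathbf u^{n,\mathbf s}:=\mathbf u+\sum_{h\in G}\sqrt{s_h}\,\psi_n\mathbf e_{i_h}.$$
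Since $\psi_n\rightharpoonup0$, we have $g_h(\mathbf u^{n,\mathbf s})=g_h(\mathbf u)+s_h+o(1)$ for $h\in G$, uniformly in $\mathbf s$. For large $n$, this is negative on the face $s_h=0$ and positive on the face $s_h=L$. The Poincaré–Miranda theorem gives a common zero $\mathbf s^n$, and we set $\mathbf u^n:=\mathbf u^{n,\mathbf s^n}$. For $h\notin G$, convergence in $L^4$ gives $\rho_h(\mathbf u^n)>1$ for large $n$.

(ii) Apply (i) to $s\mathbf u$ with $s^2>1/\theta$. Then $4J(\mathbf u^n)=\int F(\mathbf u^n)\to s^4\int F(\mathbf u)$. Let $s^2\to1/\theta$. ∎

### 3.2 Comparing energy levels

**Lemma 3.4.** *We have $\partial\mathcal N=\overline{\mathcal N}\setminus\mathcal N$, and hence $c\le c_\partial$. If $c=c_\partial$, there is a minimizing sequence $(\mathbf u^n)\subset\mathcal N$ with $q_h(\mathbf u^n)\to0$ for some $h$.*

*Proof.* Let $\mathbf u\in\partial\mathcal N$. Form $\boldsymbol\phi\in\mathbb H$ by placing in each vanishing group the function $\phi$ from the definition of $\partial\mathcal N$, in its component $i$, and zeros elsewhere. For $s>1$ and every $h$,
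$$\lim_{\varepsilon\to0^+}\rho_h(s\mathbf u+\varepsilon\boldsymbol\phi)\ge s^2>1.$$
Lemma 3.3(i) and a diagonal argument give $\mathbf u^n\in\mathcal N$ with $\mathbf u^n\to\mathbf u$ in $L^4$. Since $\|\mathbf u^n\|^2=\int F(\mathbf u^n)\to\|\mathbf u\|^2$, the convergence holds in $\mathbb H$.

Conversely, let $\mathbf u^n\in\mathcal N$ converge in $\mathbb H$ to $\mathbf u\notin\mathcal N$. Then $\mathbf g(\mathbf u)=0$. If $\mathbf u_h=0$, then
$$\rho_h(\mathbf u)\ge\frac1{q_h(\mathbf u^n)}\sum_{i\in I_h}\int P_i(\mathbf u)(u_i^n)^2\to1,$$
because $P_i(\mathbf u^n)\to P_i(\mathbf u)$ in $L^2$. So $\mathbf u\in\partial\mathcal N$.

The last assertion follows by approximating a minimizing sequence for $c_\partial$. ∎

**Lemma 3.5.** *Assume $c<c_\partial$. If $(\mathbf u^n)\subset\mathcal N$ is minimizing and $M(\mathbf u^n)\to\overline M$, then $\overline M$ is invertible.*

*Proof.* We have $\mathbf q(\mathbf u^n)\to\overline{\mathbf q}:=\overline M\mathbf 1$. Suppose that $\overline M$ is singular. We claim that there is $\mathbf s\in\mathbb R^m$ with
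$$\overline M\mathbf s=0,\qquad\max_hs_h=1,\qquad\frac{(M(\mathbf u^n)\mathbf s)_h}{q_h(\mathbf u^n)}\to0\quad\text{for every }h .$$
If $\overline q_k=0$ for some $k$, take $\mathbf s=\mathbf e_k$ and use $|M_{hk}|\le Cq_hq_k$. Otherwise, take a suitable multiple of any nonzero vector in the kernel.

The vector $\mathbf t:=\mathbf 1-\mathbf s$ is nonnegative and has a zero entry. By (1.6), $\mathbf v^n:=\sqrt{\mathbf t}\,\mathbf u^n$ satisfies $\rho_h(\mathbf v^n)\ge1-o(1)$ for all $h$. Moreover,
$$\int F(\mathbf v^n)\to\overline M\mathbf t\cdot\mathbf t=\overline M\mathbf 1\cdot\mathbf 1=4c.$$
Lemma 3.3(ii) gives $c_\partial\le c$, a contradiction. ∎

In the next estimate, the bubble may have any energy, and it may share components with $\mathbf u$.

**Lemma 3.6.** *Let $\mathbf u$ be a solution of (1.1), possibly zero, and let $\mathbf V$ be as in Lemma 2.1. There are $\kappa>0$ and $\mathbf w_\varepsilon\in\mathbb H$ such that, for small $\varepsilon>0$,*
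$$M(\mathbf w_\varepsilon)=M(\mathbf u)+M(\mathbf V)+O(\varepsilon),\qquad\mathbf g(\mathbf w_\varepsilon)=O(\varepsilon),$$
$$J(\mathbf w_\varepsilon)\le J(\mathbf u)+E(\mathbf V)-\kappa\varepsilon^2|\log\varepsilon| .$$
*A component which vanishes in both $\mathbf u$ and $\mathbf V$ also vanishes in $\mathbf w_\varepsilon$.*

*Proof.* Since $F$ is a homogeneous quartic polynomial,
$$\big|\tfrac12\big(F(X+Y)+F(X-Y)\big)-F(X)-F(Y)\big|\le C_0|X|^2|Y|^2 . \tag{3.1}$$
Let $\ell:=\min_i|\lambda_i|$. As $\mathbf u\in C(\overline\Omega)$ vanishes on $\partial\Omega$, there is a ball $B_{2r}(y)\subset\Omega$ on which $C_0|\mathbf u|^2\le\ell$. Fix $\xi\in C_c^\infty(B_{2r}(y);[0,1])$ with $\xi=1$ on $B_r(y)$. Set
$$\mathbf V_\varepsilon:=\varepsilon^{-1}\mathbf V\big((\cdot-y)/\varepsilon\big),\qquad\mathbf v_\varepsilon:=\xi\mathbf V_\varepsilon .$$
By Lemma 2.1, $|\mathbf V_\varepsilon|$ is comparable to $\varepsilon(\varepsilon+|x-y|)^{-2}$. Therefore
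$$\int\big(|\mathbf v_\varepsilon|+|\mathbf v_\varepsilon|^3\big)=O(\varepsilon),\qquad|\mathbf v_\varepsilon|_2^2\asymp\varepsilon^2|\log\varepsilon|,\qquad M(\mathbf v_\varepsilon)=M(\mathbf V)+O(\varepsilon^4). \tag{3.2}$$
Testing the equation of $V_{\varepsilon,i}$ with $\xi^2V_{\varepsilon,i}$ gives
$$|\nabla v_{\varepsilon,i}|_2^2=\int\xi^2P_i(\mathbf V_\varepsilon)V_{\varepsilon,i}^2+\int|\nabla\xi|^2V_{\varepsilon,i}^2=|\nabla V_i|_2^2+O(\varepsilon^2). \tag{3.3}$$
Since $\mathbf u$ is a bounded solution, $\langle u_i,v_{\varepsilon,i}\rangle_i=\int P_i(\mathbf u)u_iv_{\varepsilon,i}=O(\varepsilon)$. Hence, for both signs,
$$\mathbf q(\mathbf u\pm\mathbf v_\varepsilon)=\mathbf q(\mathbf u)+\mathbf q^0(\mathbf V)+O(\varepsilon),\qquad M(\mathbf u\pm\mathbf v_\varepsilon)=M(\mathbf u)+M(\mathbf V)+O(\varepsilon).$$
As $\mathbf g(\mathbf u)=0$ and $\mathbf q^0(\mathbf V)=M(\mathbf V)\mathbf 1$, we get $\mathbf g(\mathbf u\pm\mathbf v_\varepsilon)=O(\varepsilon)$.

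Averaging over the two signs removes the terms of order $\varepsilon$ from the energy. Indeed, by (3.1)–(3.3),
$$\frac12\sum_\pm J(\mathbf u\pm\mathbf v_\varepsilon)\le J(\mathbf u)+J(\mathbf v_\varepsilon)+\frac\ell4|\mathbf v_\varepsilon|_2^2\le J(\mathbf u)+E(\mathbf V)-\frac\ell4|\mathbf v_\varepsilon|_2^2+O(\varepsilon^2).$$
Let $\mathbf w_\varepsilon$ be whichever of $\mathbf u\pm\mathbf v_\varepsilon$ has the smaller energy. ∎

### 3.3 Compactness of Palais–Smale sequences

Fix $Z\subsetneq\{1,\dots,m\}$. Let $\mathbb H_Z:=\{\mathbf w\in\mathbb H:\mathbf w_h=0\text{ for }h\in Z\}$ and
$$D(\mathbf w):=|\mathbf g(\mathbf w)|+\sum_{h\in Z}\big(1-\rho_h(\mathbf w)\big)^+.$$
The function $D$ is Lipschitz on bounded subsets of $\mathbb H_Z$. The case $Z\ne\emptyset$, and with it Step 4 below, is needed only for Theorem 1.6.

**Proposition 3.7.** *Let $(\mathbf u^n)\subset\mathbb H_Z$ be bounded and nonnegative, with $J(\mathbf u^n)\to c$, $D(\mathbf u^n)\to0$ and $M(\mathbf u^n)\to\overline M$. Assume that, for some $\delta,K>0$,*
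$$c\le J(\mathbf w)+KD(\mathbf w)^2\qquad\text{whenever }\mathbf w\in\mathbb H_Z\text{ and }|M(\mathbf w)-\overline M|+D(\mathbf w)<\delta . \tag{3.4}$$
*Then a subsequence converges in $\mathbb H$ to a solution of (1.1).*

*Proof.* We pass to subsequences without further mention.

**Step 1: $J'(\mathbf u^n)\to0$.** Apply (3.4) to $\mathbf u^n-\tau\boldsymbol\phi$, where $\boldsymbol\phi\in\mathbb H_Z$, $\|\boldsymbol\phi\|=1$ and $\tau>0$ is small. We obtain $\tau J'(\mathbf u^n)\boldsymbol\phi\le C\tau^2+o(1)$, uniformly in $\boldsymbol\phi$. The partial derivatives of $J$ with respect to the groups in $Z$ vanish on $\mathbb H_Z$. Hence $\limsup\|J'(\mathbf u^n)\|\le C\tau$, and we let $\tau\to0$.

It follows that $\mathbf u^n\rightharpoonup\mathbf u$, where $\mathbf u$ solves (1.1). If $\mathbf z^n:=\mathbf u^n-\mathbf u\to0$ in $L^4$, then $\mathbf q(\mathbf u^n)\to M(\mathbf u)\mathbf 1=\mathbf q(\mathbf u)$, and we are done. We assume that $|\mathbf z^n|_4\not\to0$ and derive a contradiction.

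**Step 2: extraction of one bubble.** Lemma 2.2 gives rescalings $T_nv:=\sigma_nv(x_n+\sigma_n\,\cdot)$ such that $T_n\mathbf z^n\rightharpoonup\mathbf V\ne0$. Since $|T_n\mathbf z^n|_2=\sigma_n^{-1}|\mathbf z^n|_2$ and $|\mathbf z^n|_2\to0$, we have $\sigma_n\to0$. Thus $T_n\mathbf u\rightharpoonup0$ and $T_n\mathbf u^n\rightharpoonup\mathbf V\ge0$.

Because $\Omega$ is smooth, the domains $(\Omega-x_n)/\sigma_n$ converge to a set $\Pi$ which is $\mathbb R^4$, a half-space, or empty. The function $\mathbf V$ vanishes outside $\Pi$, so $\Pi\ne\emptyset$. Testing $J'(\mathbf u^n)$ with $T_n^{-1}\boldsymbol\varphi$, $\boldsymbol\varphi\in C_c^\infty(\Pi;\mathbb R^d)$, shows that $\mathbf V$ solves (2.1) in $\Pi$. So Lemmas 2.1 and 3.6 apply, and they give $\mathbf w_\varepsilon\in\mathbb H_Z$.

**Step 3: the remainder.** Put $\mathbf r^n:=T_n\mathbf z^n-\mathbf V\rightharpoonup0$. Using (2.2) twice, we find
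$$\mathbf q(\mathbf u^n)=\mathbf q(\mathbf u)+\mathbf q^0(\mathbf V)+\mathbf q^0(\mathbf r^n)+o(1),$$
$$M(\mathbf u^n)=M(\mathbf u)+M(\mathbf V)+M(\mathbf r^n)+o(1).$$
Approximate $\mathbf r^n$ in $\mathcal D^d$, with error $o(1)$, by compactly supported functions which vanish in the groups in $Z$. Then rescale these functions so that their supports shrink to a point of $\Omega$. We obtain $\tilde{\mathbf r}^n\rightharpoonup0$ in $\mathbb H_Z$, with the same $\mathbf q^0$ and $M$ as $\mathbf r^n$ up to $o(1)$.

Set $\mathbf w_\varepsilon^n:=\mathbf w_\varepsilon+\tilde{\mathbf r}^n$. For fixed $\varepsilon$, (2.2) and Lemma 3.6 give
$$\begin{aligned}
\lim_nM(\mathbf w_\varepsilon^n)&=\overline M+M(\mathbf w_\varepsilon)-M(\mathbf u)-M(\mathbf V)=\overline M+O(\varepsilon),\\
\lim_n\mathbf g(\mathbf w_\varepsilon^n)&=\mathbf g(\mathbf w_\varepsilon)=O(\varepsilon),\\
\lim_nJ(\mathbf w_\varepsilon^n)&=c+J(\mathbf w_\varepsilon)-J(\mathbf u)-E(\mathbf V)\le c-\kappa\varepsilon^2|\log\varepsilon|.
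\end{aligned} \tag{3.5}$$

**Step 4: the missing groups.** We show that $\tilde{\mathbf r}^n$ can be chosen so that
$$\liminf_n\rho_h(\mathbf w_\varepsilon^n)\ge1-C\varepsilon\qquad\text{for all }h\in Z. \tag{3.6}$$
Fix $h\in Z$. There are $i\in I_h$ and $\phi^n$ with $\|\phi^n\|_i=1$ and $\int P_i(\mathbf u^n)(\phi^n)^2\ge1-o(1)$. Let $\phi^n\rightharpoonup\phi$ and $T_n(\phi^n-\phi)\rightharpoonup\Phi$, and put $\psi^n:=T_n(\phi^n-\phi)-\Phi$. By (2.2),
$$1=\|\phi\|_i^2+|\nabla\Phi|_2^2+\lim_n|\nabla\psi^n|_2^2\le\int P_i(\mathbf u)\phi^2+\int P_i(\mathbf V)\Phi^2+\lim_n\int P_i(\mathbf r^n)(\psi^n)^2 .$$
Each term on the right vanishes if the corresponding term on the left does. So at least one of the three terms on the left is positive and does not exceed its counterpart. Note also that, by (2.2), $\int P_i(\mathbf w_\varepsilon^n)\zeta^2\to\int P_i(\mathbf w_\varepsilon)\zeta^2$ for every fixed $\zeta\in H^1_0(\Omega)$.

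*Case 1: the first term.* Replace $\phi$ by a maximizer of $\int P_i(\mathbf u)\phi^2/\|\phi\|_i^2$. It is bounded, because it solves a linear equation with bounded coefficients. By (3.2),
$$\int P_i(\mathbf w_\varepsilon)\phi^2=\int P_i(\mathbf u)\phi^2+O(\varepsilon)\ge\|\phi\|_i^2-C\varepsilon.$$

*Case 2: the second term.* Replace $\Phi$ by a maximizer in $\mathcal D$ of $\int P_i(\mathbf V)\Phi^2/|\nabla\Phi|_2^2$. Put $\zeta_\varepsilon:=\xi\varepsilon^{-1}\Phi((\cdot-y)/\varepsilon)$, with $\xi$ and $y$ as in Lemma 3.6. By Lemma 2.1, $|\Phi|\le C|\mathbf V|$, so $|\zeta_\varepsilon|\le C|\mathbf v_\varepsilon|$. The computations in (3.2) and (3.3) give
$$\|\zeta_\varepsilon\|_i^2=|\nabla\Phi|_2^2+O(\varepsilon),\qquad\int P_i(\mathbf w_\varepsilon)\zeta_\varepsilon^2=\int P_i(\mathbf V)\Phi^2+O(\varepsilon).$$

*Case 3: the third term.* In Step 3, approximate and rescale $\psi^n$ together with $\mathbf r^n$. This can be done for all $h\in Z$ at once. The resulting $\tilde\psi^n\in H^1_0(\Omega)$ satisfy
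$$\|\tilde\psi^n\|_i^2=|\nabla\psi^n|_2^2+o(1),\qquad\int P_i(\mathbf w_\varepsilon^n)(\tilde\psi^n)^2=\int P_i(\mathbf r^n)(\psi^n)^2+o(1).$$

In each case (3.6) follows.

**Step 5: conclusion.** By (3.5) and (3.6), we may apply (3.4) to $\mathbf w_\varepsilon^n$ when $\varepsilon$ is small and $n$ is large. Letting $n\to\infty$, we get
$$c\le c-\kappa\varepsilon^2|\log\varepsilon|+C\varepsilon^2,$$
which is false for small $\varepsilon$. ∎

**Corollary 3.8.** *Let $(\mathbf u^n)\subset\mathcal N$ be minimizing, and let $M(\mathbf u^n)$ converge to an invertible matrix $\overline M$. Then a subsequence converges in $\mathbb H$ to a solution $\mathbf u\in\mathcal N$ of (1.1).*

*Proof.* By Lemma 3.2, Proposition 3.7 applies with $Z=\emptyset$ to $(|u_1^n|,\dots,|u_d^n|)$. Along a subsequence, $\mathbf u^n\to\mathbf u$ weakly and a.e., and $|u_i^n|\to|u_i|$ strongly. The norms therefore converge, so $\mathbf u^n\to\mathbf u$ in $\mathbb H$. Since $M(\mathbf u)=\overline M$ is invertible, no group vanishes and $\mathbf u\in\mathcal N$. Step 1 above does not use nonnegativity, so $J'(\mathbf u)=0$. ∎

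## 4. Proof of the main theorems

### 4.1 Proof of Theorems 1.5 and 1.1

*Proof of Theorem 1.5.* Lemma 3.4 gives $c\le c_\partial$ and shows that (b) fails if $c=c_\partial$. Assume (a). Minimizing sequences are bounded, so Lemma 3.5 and Corollary 3.8 give (b). Applied to a constant sequence, they show that every minimizer is a solution. Taking absolute values of the components gives a nonnegative minimizer.

To prove openness, let $p_n\to p=(\lambda_1,\dots,\lambda_d,B)$. If $\mathbf u\in\mathcal N(p)$, then $\rho_h(\mathbf u;p_n)\to1$ for all $h$. By Lemma 3.3(ii), $\limsup c(p_n)\le c(p)$.

Now let $\mathbf u^n\in\partial\mathcal N(p_n)$ have bounded energy, so that $(\mathbf u^n)$ is bounded in $\mathbb H$. Replacing $p_n$ by $p$ changes $\|\phi\|_i^2$ and $\int P_i(\mathbf u^n)\phi^2$ by $o(1)\|\phi\|_i^2$, uniformly in $\phi$. Hence $\rho_h(\mathbf u^n;p)\ge1-o(1)$ for all $h$. Lemma 3.3(ii) then gives $c_\partial(p)\le\liminf c_\partial(p_n)$. These two semicontinuity properties show that (a) is open. ∎

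*Proof of Theorem 1.1.* We verify (a). If $m=1$, then $\partial\mathcal N=\emptyset$ and there is nothing to prove. Let $m\ge2$.

We first claim that $c<c_\infty$. Otherwise, there is a nonnegative segregated minimizing sequence for $c$. Its matrices are diagonal, and $q_h=M_{hh}\le Cq_h^2$ keeps their diagonal entries away from zero. By Corollary 3.8, a subsequence converges to a nonnegative segregated solution in $\mathcal N$. This contradicts the strong maximum principle.

Next, let $\mathbf u\in\partial\mathcal N$ with $\mathbf u_h=0$, and take $i\in I_h$ and $\phi$ as in the definition of $\partial\mathcal N$. By (1.3) and Hölder's inequality,
$$\|\phi\|_i^2\le\sum_{j\notin I_h}\beta_{ij}\int u_j^2\phi^2\le\frac{S_i|\phi|_4^2}{4c_\infty}\sum_jS_j|u_j|_4^2\le\frac{J(\mathbf u)}{c_\infty}\|\phi\|_i^2 .$$
Thus $c_\partial\ge c_\infty>c$, and Theorem 1.5 applies. ∎

### 4.2 Proof of Theorem 1.3

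Let the $h$-th group consist of two components $(v_h,w_h)$. For $K>0$, define the couplings by
$$F=\sum_h\mu_hv_h^4-K\sum_{h\ne k}v_h^2v_k^2+b\Big(\sum_hw_h^2\Big)^2-\frac b2w_m^4,$$
where the second sum is over ordered pairs. Since $b\le\min_h\mu_h$, this system has the prescribed data.

**Step 1: $4c\le S^2/b$.** Take $\omega\ne0$ with $\|\omega\|^2=|\omega|_4^4$. Put $w_1=\omega/\sqrt b$, and let all other components vanish. For $h\ge2$, the potential $P_i$ of the component $w_h$ equals $\omega^2$. So this point belongs to $\partial\mathcal N$, with $\phi=\omega$. Its energy is $R(\omega)^2/(4b)$, and the claim follows from Lemma 3.4.

It remains to show that, for large $K$, no element of $\mathcal N$ has $4J\le S^2/b$.

**Step 2: reduction to the components $v_h$.** Suppose that such an element exists, and put $W:=\sum_k\|w_k\|^2$. Then $\sum_h\|v_h\|^2+W\le S^2/b$. Since $\sum_k\int w_h^2w_k^2\le S^{-2}W\|w_h\|^2$, the $h$-th constraint gives
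$$\|v_h\|^2+\Big(1-\frac{bW}{S^2}\Big)\|w_h\|^2+\frac b2\delta_{hm}|w_m|_4^4+K\sum_{k\ne h}\int v_h^2v_k^2\le\mu_h|v_h|_4^4 .$$
All terms on the left are nonnegative. If $v_m=0$, then $w_m=0$, which is excluded. Hence $v_m\ne0$, and so $bW<S^2$. The same inequality now shows that $v_h\ne0$ for every $h$. Thus
$$v_h\ne0,\qquad\|v_h\|^2+K\sum_{k\ne h}\int v_h^2v_k^2\le\mu_h|v_h|_4^4,\qquad\sum_h\|v_h\|^2\le\frac{S^2}b<4c_\infty . \tag{4.1}$$

**Step 3: (4.1) is impossible for large $K$.** Suppose that $(v_h^n)$ satisfies (4.1) with $K_n\to\infty$. We may assume that $v_h^n\to v_h$ weakly and a.e. By Fatou's lemma, $v_hv_k=0$ for $h\ne k$. From (4.1) we also have $|v_h^n|_4^2\ge S/\mu_h$ and $\|v_h^n\|^2\ge R(v_h^n)^2/\mu_h$.

Set $\gamma_h:=\min\{R(v_h),\widetilde S\}$, with $R(0):=+\infty$. By (2.2),
$$\|v_h^n\|^2=\|v_h\|^2+|\nabla(v_h^n-v_h)|_2^2+o(1)\ge\gamma_h\big(|v_h|_4^2+|v_h^n-v_h|_4^2\big)+o(1)\ge\gamma_h|v_h^n|_4^2+o(1).$$
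Hence $\sum_h\gamma_h^2/\mu_h\le S^2/b<4c_\infty$.

We now prove the opposite inequality. Fix $y\in\Omega$ and a smooth $\eta$ with $\eta=0$ on $B_1$ and $\eta=1$ outside $B_2$. Put $\eta_r:=\eta((\cdot-y)/r)$. Then $\eta_rv_h\to v_h$ in $H^1_0(\Omega)$ as $r\to0$, because
$$\int|\nabla\eta_r|^2v_h^2\le C|v_h|_{L^4(B_{2r}(y))}^2\to0.$$
In (1.4), use $\eta_rv_h$ for the indices with $R(v_h)\le\widetilde S$. For the other indices, use almost optimal Sobolev functions supported in disjoint balls inside $B_r(y)$. Letting $r\to0$ gives $4c_\infty\le\sum_h\gamma_h^2/\mu_h$, a contradiction.

Therefore, for large $K$, we have $c=S^2/(4b)$ and this level is not attained. ∎

### 4.3 Proof of the remaining results

Every positive solution belongs to $\mathcal N$. So a minimizer for $c$ which is a positive solution is a least energy positive solution.

*Proof of Corollary 1.4.* Let $\mathbf u\ge0$ be a minimizer given by Theorem 1.1. By Lemma 3.5, $M(\mathbf u)$ is invertible. We use a second variation argument, as in [13, 14]. Suppose that $u_i=0$ for some $i\in I_h$, and choose $j\in I_h$ with $u_j\ne0$. The assumptions give $P_i(\mathbf u)-P_j(\mathbf u)=(\beta_h-\beta_{jj})u_j^2$. For $\mathbf w:=\mathbf u+\tau u_j\mathbf e_i$ we have $\mathbf g(\mathbf w)=O(\tau^2)$ and
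$$J(\mathbf w)=c+\frac{\tau^2}2\Big(\|u_j\|_j^2-\int P_i(\mathbf u)u_j^2\Big)+O(\tau^4)=c-\frac{\tau^2}2(\beta_h-\beta_{jj})|u_j|_4^4+O(\tau^4).$$
This contradicts Lemma 3.2 for small $\tau$. Hence all components are nonzero, and therefore positive. ∎

*Proof of Theorem 1.6.* If $c<c_\partial$, then $\partial\mathcal N$ contains no point with energy $c$.

Assume $c=c_\partial$. By Lemma 3.4, there is a nonnegative minimizing sequence along which $M\to\overline M$ and $\mathbf q\to\overline{\mathbf q}$, with $Z:=\{h:\overline q_h=0\}\ne\emptyset$. Since $c>0$, $Z$ is a proper subset of $\{1,\dots,m\}$. Replace the groups in $Z$ by zero, and call the new sequence $\mathbf u^n$. The limits of $J$, $M$ and $\mathbf q$ are unchanged. By (1.6) and $|M_{hk}|\le Cq_hq_k$, we have $D(\mathbf u^n)\to0$.

It suffices to prove (3.4). Indeed, Proposition 3.7 then gives a nonnegative solution $\mathbf u\in\mathbb H_Z$ with $J(\mathbf u)=c$, $\mathbf q(\mathbf u)=\overline{\mathbf q}$ and $D(\mathbf u)=0$, so that $\mathbf u\in\partial\mathcal N$.

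Let $\mathbf w$ be as in (3.4), with $\delta$ small. Then $\mathbf t^0:=\mathbf q(\mathbf w)=M(\mathbf w)\mathbf 1+\mathbf g(\mathbf w)$ is close to $\overline{\mathbf q}$. Consequently $|1-\rho_h(\mathbf w)|\le CD(\mathbf w)$ for $h\notin Z$, and $\rho_h(\mathbf w)\ge\frac12$ for all $h$.

Define $\boldsymbol\phi\in\mathbb H$ with $\mathbf q(\boldsymbol\phi)=\mathbf 1$ as follows. For $h\notin Z$, normalize $\mathbf w_h$. For $h\in Z$, take a normalized function attaining $\rho_h(\mathbf w)$ in the corresponding component, and zeros in the others. Then
$$\mathbf w=\sqrt{\mathbf t^0}\,\boldsymbol\phi,\qquad(M(\boldsymbol\phi)\mathbf t^0)_h=\rho_h(\mathbf w)\ge\tfrac12 .$$
By Hölder's inequality, $|\boldsymbol\phi_h|_4\ge1/C$. Since $B$ is positive definite, there is $\nu>0$, independent of $\mathbf w$, such that
$$M(\boldsymbol\phi)\mathbf s\cdot\mathbf s\ge C^{-1}\sum_hs_h^2|\boldsymbol\phi_h|_4^4\ge\nu|\mathbf s|^2\qquad\text{for all }\mathbf s\in\mathbb R^m.$$
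For $\mathbf t\in[0,\infty)^m$ and $h\in Z$ we have $t_h-t_h^0\ge0$. Hence (1.5) gives
$$J(\sqrt{\mathbf t}\,\boldsymbol\phi)\le J(\mathbf w)+\frac12\sum_h\big(1-\rho_h(\mathbf w)\big)(t_h-t_h^0)-\frac\nu4|\mathbf t-\mathbf t^0|^2\le J(\mathbf w)+KD(\mathbf w)^2 .$$
The left-hand side has a maximum point $\mathbf t\in[0,\infty)^m$. There $(M(\boldsymbol\phi)\mathbf t)_h\ge1$, with equality if $t_h>0$. By (1.6), $\sqrt{\mathbf t}\,\boldsymbol\phi\in\mathcal N\cup\partial\mathcal N$, so its energy is at least $c$. This proves (3.4). ∎

*Proof of Corollary 1.7.* If $\beta_{12}\le0$, apply Theorem 1.1. Otherwise $B$ is positive definite. The only nonnegative semi-trivial solutions are $(\omega_1,0)$ and $(0,\omega_2)$, and at least one of them lies in $\partial\mathcal N$ exactly when $\beta_{12}\ge\beta^*$. If $\beta_{12}<\beta^*$, Theorems 1.6 and 1.5 show that $c$ is attained.

Now suppose, say, that $(\omega_1,0)\in\partial\mathcal N$, and let $\mathbf u\in\mathcal N$. The function (1.5) is strictly concave, with maximum at $\mathbf 1$. Since $\omega_1$ is a ground state,
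$$J(\mathbf u)>\max_{t\ge0}J(\sqrt t\,u_1,0)\ge J(\omega_1,0)\ge c_\partial\ge c .$$
So $c$ is not attained. ∎

*Proof of Corollary 1.8.* Take $m=d$. By Theorem 1.5, it suffices to verify (a) at $(\lambda,\dots,\lambda,B_0)$. We compare with an algebraic system, in the spirit of [4, 9, 12]. Let $\boldsymbol\tau:=B_0^{-1}\mathbf 1$ and $\tau_*:=\min_i\tau_i>0$. If $\|\omega\|^2=|\omega|_4^4\ne0$, then $(\sqrt{\tau_i}\,\omega)_i\in\mathcal N$. Hence $4c\le S^2\,\mathbf 1\cdot\boldsymbol\tau$.

Let $\mathbf u\in\partial\mathcal N$ and $x_i:=|u_i|_4^2/S$. Since $B_0$ has nonnegative entries, Hölder's inequality gives $1\le\rho_i(\mathbf u)\le(B_0\mathbf x)_i$. So $B_0(\mathbf x-\boldsymbol\tau)$ has nonnegative entries. Also $|\mathbf x-\boldsymbol\tau|\ge\tau_*$, because some $x_i$ is zero. Therefore
$$\frac{4J(\mathbf u)}{S^2}\ge\mathbf 1\cdot\mathbf x=\mathbf 1\cdot\boldsymbol\tau+\boldsymbol\tau\cdot B_0(\mathbf x-\boldsymbol\tau)\ge\mathbf 1\cdot\boldsymbol\tau+\frac{\tau_*^2}{\|B_0^{-1}\|},$$
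and $c_\partial>c$. ∎

## References

[1] H. Brezis, T. Kato, Remarks on the Schrödinger operator with singular complex potentials, *J. Math. Pures Appl.* 58 (1979), 137–151.

[2] H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* 88 (1983), 486–490.

[3] H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, *Comm. Pure Appl. Math.* 36 (1983), 437–477.

[4] Z. Chen, W. Zou, Positive least energy solutions and phase separation for coupled Schrödinger equations with critical exponent, *Arch. Ration. Mech. Anal.* 205 (2012), 515–551.

[5] Z. Chen, W. Zou, An optimal constant for the existence of least energy solutions of a coupled Schrödinger system, *Calc. Var. Partial Differential Equations* 48 (2013), 695–711.

[6] M. Clapp, A. Pistoia, Fully nontrivial solutions to elliptic systems with mixed couplings, arXiv:2106.01637.

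[7] M. Clapp, A. Szulkin, A simple variational approach to weakly coupled competitive elliptic systems, *NoDEA* 26 (2019).

[8] H. Fan, L. Giaretto, N. Soave, On least energy solutions for a critical nonlinear Schrödinger system with $K$-wise interaction: the competitive case, arXiv:2611.24828; for the cooperative case, arXiv:2611.25177.

[9] Y. Guo, S. Luo, W. Zou, The existence, uniqueness and nonexistence of the ground state to the $N$-coupled Schrödinger systems in $\mathbb R^n$ ($n\le4$), *Nonlinearity* 31 (2018), 314–339.

[10] T.-C. Lin, J. Wei, Ground state of $N$ coupled nonlinear Schrödinger equations in $\mathbb R^n$, $n\le3$, *Comm. Math. Phys.* 255 (2005), 629–653.

[11] T. Liu, S. You, W. Zou, Least energy positive solutions for $d$-coupled Schrödinger systems with critical exponent in dimension three, arXiv:2204.00748.

[12] B. Sirakov, Least energy solitary waves for a system of nonlinear Schrödinger equations in $\mathbb R^n$, *Comm. Math. Phys.* 271 (2007), 199–221.

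[13] N. Soave, On existence and phase separation of solitary waves for nonlinear Schrödinger systems modelling simultaneous cooperation and competition, *Calc. Var. Partial Differential Equations* 53 (2015), 689–718.

[14] N. Soave, H. Tavares, New existence and symmetry results for least energy positive solutions of Schrödinger systems with mixed competition and cooperation terms, *J. Differential Equations* 261 (2016), 505–537.

[15] S. Solimini, A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 12 (1995), 319–337.

[16] P. N. Srikanth, Uniqueness of solutions of nonlinear Dirichlet problems, *Differential Integral Equations* 6 (1993), 663–670.

[17] H. Tavares, S. You, Existence of least energy positive solutions to Schrödinger systems with mixed competition and cooperation terms: the critical case, *Calc. Var. Partial Differential Equations* 59 (2020); arXiv:1908.11090.

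[18] H. Tavares, S. You, W. Zou, Least energy positive solutions of critical Schrödinger systems with mixed competition and cooperation terms: the higher dimensional case, *J. Funct. Anal.* 283 (2022); arXiv:2109.14753.

[19] J. Wei, Y. Wu, Ground states of nonlinear Schrödinger systems with mixed couplings, *J. Math. Pures Appl.* 141 (2020), 50–88.
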